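\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Supersingular $K3$ surfaces]{Rational double points of arbitrary total Milnor number on supersingular $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada classified the configurations of rational double points of total Milnor number $21$ on supersingular $K3$ surfaces. We extend the classification to every total Milnor number, in every characteristic and for every Artin invariant.
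\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a supersingular $K3$ surface over an algebraically closed field of characteristic $p$. Its Picard lattice $S_X$ has rank $22$ and discriminant $-p^{2\sigma}$, where $\sigma\in\{1,\dots,10\}$ is the Artin invariant. If $X$ is the minimal resolution of a normal projective surface $Y$, then the singular points of $Y$ are rational double points. They determine an $ADE$-type $R$, whose rank is the total Milnor number of $Y$ and is at most $21$. We then call $(R,\sigma)$ \emph{realizable in characteristic $p$}. The types that occur on $X$ depend only on $p$ and $\sigma$.

The main theorem of Shimada \cite{Sh04} lists the realizable pairs of rank $21$. Here we determine all the others. We identify $R$ with its Dynkin graph, write $\disc(R)$ for the determinant of its Cartan matrix, and put
\[
r:=\rank(R),\qquad c:=22-r .
\]

\begin{theorem}\label{thm:main}
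Let $r\le 20$. The pair $(R,\sigma)$ is realizable in characteristic $p$ if and only if $\sigma\in S_p(R)$ and $0\in S_\ell(R)$ for every prime $\ell\ne p$ dividing $\disc(R)$. Here $S_\ell(R)\subset\{0,\dots,10\}$ is the set given by Theorems \ref{thm:odd}, \ref{thm:two} and \ref{thm:spor} below.
\end{theorem}

We assume $r\le20$ from now on, except where stated otherwise.

\medskip
First let $\ell$ be odd. Give the weight $m$ to each component $A_{\ell m-1}$ of $R$ and, if $\ell=3$, the weight $2$ to each $E_6$. Let $\lambda$ be the number of these weights, $\nu$ their sum, $h$ their maximum, and $\rho$ the number of those divisible by $\ell$. Let $d_1$ be the product of the weights prime to $\ell$. Let $d_0$ be the discriminant of the type obtained from $R$ on replacing the weighted components $A_{\ell m-1}$, $E_6$ by $A_{\ell m-2}$, $D_5$. Put $\eta=1$ if $\sigma=0$ and $\eta=-1$ if $\sigma>0$. Define $a(m,d)$ to be $1$ for odd $m$, and $1-\eta\bigl(\frac{(-1)^{m/2}d}{\ell}\bigr)$ for even $m$. Put
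\[
\alpha:=a(r-\lambda,d_0),\qquad \beta:=a(\lambda-\rho,d_1).
\]
Let $\kappa$ be the largest value whose condition in the following list holds, or $0$ if none does.
\begin{itemize}
\item $\ell=3$: $1$ if some of the weights, not all divisible by $3$, have sum $6$ or $9$; $2$ if $\nu\ge8$ and $\nu-h\ge6$; $3$ if $\nu-h\ge8$; $4$ if $R=10A_2$.
\item $\ell=5$: $1$ if $\nu=4$ and $h\le2$; $2$ if $R=5A_4$.
\item $\ell=7$: $1$ if $\lambda=3$.
\end{itemize}

\begin{theorem}\label{thm:odd}
For odd $\ell$, we have $\sigma\in S_\ell(R)$ if and only if
\[
\alpha+\beta+\rho\le c\qquad\text{and}\qquad \lambda-2\kappa-c+\alpha\le2\sigma\le\lambda+c-\alpha,
\]
with one addition. If $\ell=3$ and $R$ has a component $A_{17}$ or two components $A_8$, then $S_3(R)$ also contains those $\sigma$ for which these inequalities hold after $\lambda$ and $\rho$ are lowered by $1$ throughout, with $d_0$ and $d_1$ unchanged.
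\end{theorem}

For $\ell=2$ we use the same letters for the analogous invariants. A \emph{word} is a set $x$ of vertices of $R$ such that every vertex has an even number of neighbours in $x$. Its \emph{weight} is $|x|$. The words form an $\F_2$-vector space, of dimension $\lambda=\lambda(R)$, which is the direct sum of the contributions of the components. We write $D_3=A_3$.
\begin{itemize}
\item $A_{2m-1}$, $D_j$ with $j$ odd, and $E_7$ each have one non-zero word, of weight $m$, $2$ and $3$ respectively. This weight is the \emph{symbol} of the component, and the word is its \emph{block}.
\item $D_{2m}$ has the symbol $m^*$. Its non-zero words are the unions of two of the following three sets: the two \emph{ends} of the fork, and a \emph{block} of $m-1$ vertices.
\item The other components have no non-zero word.
\end{itemize}
The symbol of $R$ is the formal product of the symbols of its components. Let $\nu$ be the number of vertices lying in some word, and $h$ the largest size of a block. Put
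\[
n:=(r+\lambda)/2,\qquad \tau:=10+n-r .
\]
Then $\nu\le n$, with equality if and only if all components are of the form $A_{2m-1}$ or $D_{2m}$.

A component is \emph{radical} if its symbol is an unstarred even number. Let $\rho=\rho(R)$ be the number of such components. A word is \emph{radical} if it lies in these components, or equivalently if it meets every word evenly. A word $w$ is \emph{characteristic} if $|w\cap x|\equiv|x|\bmod2$ for every word $x$. The characteristic words form one coset of the radical words, and their weights are congruent to $\lambda-\rho$ modulo $2$.

Define $\gamma(R)$ and $\chi(R)$ as products over the components. The factors of $\gamma$ are $1+i^m$ for a symbol $m$ and $2i^m$ for a symbol $m^*$, where $i=\sqrt{-1}$. The factors of $\chi$ are as follows, with congruences modulo $8$:
\[
\begin{array}{r|lll}
1& A_j\ (j\equiv6,7,0)&D_j\ (j\equiv7,0,1)&E_8\\
-1& A_j\ (j\equiv2,3,4)&D_j\ (j\equiv3,4,5)&E_6\\
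0& A_j\ (j\equiv1,5)&D_j\ (j\equiv2,6)&E_7
\end{array}
\]
For a word $x$, let $R_x$ be the graph left when $x$ and its neighbours are deleted. If $4$ divides $|x|$, put $\varepsilon(x):=(-1)^{|x|/4}\chi(R_x)$, and call $x$ \emph{positive} if $\varepsilon(x)=1$. This includes $x=0$.

A \emph{code} is a linear space of words whose non-zero weights lie in $\{8,12,16,20\}$. For a code $C$, let $\chi(C)\in\{0,\pm1\}$ be the sign of $\sum_{x\in C}\varepsilon(x)$. Put $b(C)=1$ if $C$ contains a positive word, and $b(C)=0$ otherwise.

We call $R$ \emph{sporadic} if it has a component $A_{15}$, two components $A_7$, or a radical word of weight $12$. Suppose that $R$ is not sporadic. Then a code $C$ contains at most one non-zero radical word. If it contains none, put
\[
\rho(C):=\rho,\qquad\gamma(C):=\gamma(R),\qquad d(C):=\dim C.
\]
If it contains one, say $z$, then $|z|=8$. The components meeting $z$ are four $D_j$, or $A_7$ and two $D_j$, or $A_{11}$ and one $D_j$, with all $j$ odd. Let $t$ be the sum of the numbers $(j-3)/2$, and $R'$ the union of the other components. Put
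\[
\rho(C):=\rho-2,\qquad\gamma(C):=-i^t\gamma(R').
\]
In this case put $d(C):=\dim C$ if $R'$ has a word $e$ with
\begin{equation}\label{eq:lift}
|e|+t\equiv2\quad\text{and}\quad 2|e\cap x|\equiv|z\cap x|\pmod 4\quad\text{for all }x\in C,
\end{equation}
and $d(C):=\dim C-1$ otherwise.

Put $\beta(C)=2$ if $\operatorname{Re}\gamma(C)>0$, and $\beta(C)=0$ otherwise. We call $C$ \emph{stable} if
\[
\rho(C)+\beta(C)+\chi(C)<c .
\]
A \emph{key} is a stable code $D$ whose words are all radical or characteristic, and which satisfies $b(D)=0$ in case $\chi(R)=0$. A key has dimension at most $2$.

\begin{theorem}\label{thm:two}
Suppose that $R$ is not sporadic.

{\rm(1)} We have $0\in S_2(R)$ if and only if there is a code $C$ with $d(C)\ge n-10$, or with $d(C)=n-11$ and $\chi(C)\ge0$. This holds for $16A_1$. For any other $R$, such a code is zero or is the simplex code of some dimension $k\le4$ with each coordinate repeated $2^{4-k}$ times.

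{\rm(2)} An integer $\sigma\ge1$ lies in $S_2(R)$ if and only if there is a key $D$ such that the following hold, where $k:=n-11-\sigma+b(D)$.
\begin{itemize}
\item[(a)] Either $\sigma\le\tau$, or $\sigma=\tau+1$ and $\chi(R)=\chi(D)=-1$.
\item[(b)] If $k=1$, there is a word of weight $8$, $12$, $16$ or $20$, which is not positive in case $b(D)=0$.
\item[(c)] If $k\ge2$, row $k$ of Table \ref{tab} holds, and $k\le1+\lambda(R_w)$ for each $w\in D$ of weight $12$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\caption{Conditions for a code of dimension $k$}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|p{10.3cm}|}
\hline
$k$&condition\\ \hline
$2$&$\nu\ge12$, $\nu-h\ge8$, $(\nu,h)\ne(13,5)$, and the symbol is none of $m\,(2^*)^j1^{7-2j}$ $(j=1,2,3)$, \ $3\cdot2\,(2^*)^3$, \ $3^*(2^*)^3$\\
$3$&$\nu\ge14$ and $\nu-h\ge12$\\
$4$&$\nu-h\ge14$\\
$5$&$\nu\ge18$, or the symbol is $1^{16}$, \ $(2^*)^j1^{17-3j}$ or $2\,(2^*)^j1^{15-3j}$\\
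$6$&$\nu\ge19$, or the symbol is $2\cdot1^{16}$ or $(2^*)^j1^{18-3j}$\\
$7$&$\nu-h\ge18$\\
$8$&$\nu=20$\\ \hline
\end{tabular}
\end{table}

To state the last case, put
\begin{align*}
\mathcal P&:=\{A_6,\ A_4+A_2,\ D_4+A_2,\ A_5+A_1,\ 2A_2+2A_1\},\\
\mathcal N&:=\{E_6,\ 3A_2,\ A_4+2A_1,\ D_4+2A_1,\ D_6,\ A_2+4A_1,\ 6A_1\}.
\end{align*}

\begin{theorem}\label{thm:spor}
Suppose that $R$ is sporadic.

{\rm(1)} We have $0\notin S_2(R)$ exactly when $R$ is $2A_7+R'$ with $R'\in\mathcal N$, or one of
\begin{gather*}
2A_7+2A_3,\quad A_{15}+D_5,\quad A_{15}+A_3+2A_1,\quad 6A_3+2A_1,\\
A_{15}+5A_1,\quad 6A_3+A_2,\quad D_5+5A_3,\quad A_7+4A_3+A_1 .
\end{gather*}

{\rm(2)} If $R$ is $D_5+5A_3$, $A_{11}+3A_3$, or $2A_7+R'$ with $R'\in\mathcal P$, then $S_2(R)$ has no positive element. Otherwise its positive elements are $1,\dots,\tau$, together with $\tau+1$ when $\chi(R)=-1$.
\end{theorem}

For example, $E_8+12A_1$ has symbol $1^{12}$, with $n=16$, $\tau=6$ and $\gamma=-64$. The zero code is a key, and Table \ref{tab} allows $k\le2$. So this type occurs exactly when $p=2$ and $3\le\sigma\le6$. For $10A_2$ and $\ell=3$ we find $\alpha=\beta=1+\eta$ and $\kappa=4$. So this type occurs exactly when $p=3$ and $\sigma\le6$, in agreement with \cite{SZcusp}.

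\medskip
The closest earlier results after \cite{Sh04} are those of Shimada \cite{Sh07} for $r\le19$ and of Shimada and Zhang \cite{SZ} for $r=20$. Both assume that $p$ does not divide $2\disc(R)$, and together they settle the characteristics $p>19$. The cases $p=2$ and $p\mid\disc(R)$ are explicitly set aside in \cite{SZ}. Theorem \ref{thm:main} removes this assumption. Particular divisible configurations in characteristics $2$ and $3$ are studied in \cite{KKS, KS}.

The reduction to overlattices without new roots comes from \cite{Sh04, Sh07}, and the local method builds on Nikulin \cite{N} and on \cite{Sh07}. The use of codes of divisible sets of curves goes back to \cite{NK, Be}. Our proofs are by hand, but they quote nine entries for $p=2$ from the computed Table RDP of \cite{Sh04}. The case $r=21$ is not reproved.

In \S\ref{sec:pre} we separate the problem into one problem for each prime. In \S\ref{sec:emb} we prove a local embedding criterion and deduce Theorem \ref{thm:odd}. Table \ref{tab} is established in \S\ref{sec:codes}. Theorems \ref{thm:two} and \ref{thm:spor} are proved in \S\ref{sec:two} and \S\ref{sec:spor}.

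\section{Preliminaries}\label{sec:pre}

\subsection{Rational double points and root lattices}
We reverse the sign of the intersection form. Thus the root lattice $Q=Q(R)$ is positive definite, and $S_X$ has signature $(21,1)$. For an even lattice $M$, let $G_M=M^\vee/M$, with its discriminant form $q(g)=g^2\bmod 2$. Even overlattices correspond to isotropic subgroups $H$, and have discriminant group $H^\perp/H$ \cite[Proposition 1.4.1]{N}. An even overlattice of $Q$ is \emph{admissible} if all its vectors of norm $2$ lie in $Q$.

\begin{proposition}[{\cite[\S2]{Sh07}}]\label{prop:geom}
A $K3$ surface $X$ is the minimal resolution of a normal surface with singularities of type $R$ if and only if some admissible overlattice of $Q$ embeds primitively in $S_X$.
\end{proposition}

\begin{lemma}\label{lem:prime}
An even overlattice $M$ of $Q$ is admissible if and only if no class of prime order in $M/Q$ contains a vector of norm $2$.
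\end{lemma}

\begin{proof}
Suppose that $M$ has new roots. Among the closed subsystems of its root system that properly contain the roots of $Q$, choose a minimal one. The roots of $Q$ form a maximal closed subsystem of full rank in it. By the classification of Borel and de Siebenthal \cite{BdS}, the index of the two root lattices is prime. The converse is trivial.
\end{proof}

\subsection{The Picard lattice at each prime}
A non-degenerate quadratic space of even dimension over $\F_\ell$ has \emph{type} $1$ if it is a sum of hyperbolic planes, and type $-1$ otherwise. An even $\Z_\ell$-lattice $M$ has the reduction $(M/\ell M,\,v^2/2)$, which determines $M$ if $M$ is unimodular. Put
\[
L_{\ell,\sigma}:=L_0\oplus L_1(\ell),
\]
where $L_0$ and $L_1$ are even unimodular $\Z_\ell$-lattices of ranks $22-2\sigma$ and $2\sigma$, with reductions of type $\eta$. Recall that $\eta=1$ for $\sigma=0$ and $\eta=-1$ otherwise.

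We use the following facts, due to Artin, Rudakov--Shafarevich and Shioda and collected in \cite[\S2.3]{Sh04}. Every pair $(p,\sigma)$ with $1\le\sigma\le10$ occurs. The discriminant group of $S_X$ is $(\Z/p\Z)^{2\sigma}$, and its form is integer-valued if $p=2$. These properties determine the even lattice $S_X$ of signature $(21,1)$.

The determinant shows that $S_X\otimes\Z_\ell\cong L_{\ell,0}$ for $\ell\ne p$. By Milgram's formula the Gauss sum of the discriminant form is $-p^\sigma$, so this form has type $-1$. The determinant then gives $S_X\otimes\Z_p\cong L_{p,\sigma}$.

We now \emph{define} $S_\ell(R)$ as the set of $\sigma$ such that $M\otimes\Z_\ell$ embeds primitively in $L_{\ell,\sigma}$ for some admissible overlattice $M$ of $\ell$-power index. This makes sense also for $r=21$. If $R_1$ is an induced subgraph of $R$, then intersecting $M$ with $Q(R_1)\otimes\Q$ gives
\begin{equation}\label{eq:sub}
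S_\ell(R)\subset S_\ell(R_1).
\end{equation}

\begin{proposition}\label{prop:lg}
For $r\le21$, the pair $(R,\sigma)$ is realizable in characteristic $p$ if and only if $\sigma\in S_p(R)$ and $0\in S_\ell(R)$ for all $\ell\ne p$.
\end{proposition}

\begin{proof}
Necessity follows from Proposition \ref{prop:geom}. Conversely, let $M$ be the sum of the overlattices chosen at the various primes. It is even, and it is admissible by Lemma \ref{lem:prime}. By the Hasse--Minkowski theorem we may assume that $M\subset S_X\otimes\Q$. By Witt's theorem, each $S_X\otimes\Q_\ell$ contains a lattice isometric to $S_X\otimes\Z_\ell$ in which $M\otimes\Z_\ell$ is primitive. For almost all $\ell$ we may take $S_X\otimes\Z_\ell$ itself. These local lattices define a lattice in the genus of $S_X$, hence isometric to $S_X$, in which $M$ is primitive.
\end{proof}

\subsection{The $\ell$-torsion of the discriminant form}
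From now on, discriminant groups are taken over $\Z_\ell$. The radical of a quadratic space means the radical of its bilinear form. Let $E_M$ be the kernel of $\ell$ on $G_M$. Then $\Rad E_M=E_M\cap\ell G_M$. Put
\[
\lambda(M):=\dim E_M,\qquad\rho(M):=\dim\Rad E_M .
\]
Put $E_M^0:=E_M$ for odd $\ell$. For $\ell=2$, let $E_M^0$ be the subspace on which $q$ is integer-valued. In both cases $E^0_M$ is a quadratic space over $\F_\ell$. We say that $M$ is \emph{of type} I if $E_M^0=E_M$. Multiplication by $\ell$ identifies $E_M$ with $\Rad(M/\ell M)$, and $M$ is of type I exactly when $v^2/2$ vanishes on this radical.

For a quadratic space $V$ over $\F_\ell$, let $\delta(V)$ be its least codimension in a non-degenerate space of type $\eta$. By Witt decomposition, $\delta(V)-\dim\Rad V$ is $1$ if $V/\Rad V$ has odd dimension. It is $0$ if the quadratic form is non-zero on $\Rad V$ or if $V/\Rad V$ has type $\eta$. It is $2$ otherwise. Put
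\[
\alpha(M):=\delta(M/\ell M)-\lambda(M).
\]
An isotropic subgroup $H\subset G_M$, and its overlattice, are \emph{transversal} if $H\cap\Rad E_M=0$. Then $H\cap\ell G_M=0$, and so $H\subset E_M$.

\begin{lemma}\label{lem:trans}
If $M'$ is the overlattice of a transversal $H$, then $E_{M'}=(H^\perp\cap E_M)/H$. In particular $\lambda(M')=\lambda(M)-2\dim H$ and $\rho(M')=\rho(M)$. If $M$ is of type {\rm I}, then so is $M'$, and $\alpha(M')=\alpha(M)$.
\end{lemma}

\begin{proof}
If $\ell g\in H$, then $\ell g=0$. This gives the description of $E_{M'}$. Suppose that $M$ is of type I. The image of $M\cap\ell M^\vee$ in $M'/\ell M'$ is totally singular. Its orthogonal complement is the image of $M$, because $H\cap\Rad E_M=0$. Hence $M/\ell M$ and $M'/\ell M'$ are Witt equivalent modulo their radicals.
\end{proof}

\section{The local embedding criterion}\label{sec:emb}

\subsection{The criterion}
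A quadratic space containing a hyperbolic plane $\gen{e,f}$ is spanned by its singular vectors outside the radical. Indeed, $v+e-q(v)f$ is such a vector for every $v\perp e,f$.

\begin{lemma}\label{lem:dist}
Let $V$ be a quadratic space and $F$ a non-degenerate one of type $\eta$. Let $s$ be the largest dimension of a space that embeds isometrically in both. Then
\[
\dim V+\dim F-2s=\max\bigl(|\dim V-\dim F|,\ \delta(V)\bigr).
\]
\end{lemma}

\begin{proof}
Glue $V$ and $F$ along a common subspace of dimension $s$, and extend the forms. The result is $F\perp Z$ with $\dim Z=\dim V-s$, and $Z$ embeds in a sum of $\dim Z$ hyperbolic planes. So the left side is at least $\delta(V)$. It is clearly at least $|\dim V-\dim F|$.

Let $m$ be the right side. Embed $V$ with codimension $m$ in a non-degenerate space of type $\eta$. This space is the sum of $F$ and $j$ hyperbolic planes, where $2j=\dim V+m-\dim F$. Choose a totally singular subspace $I$, maximal subject to $I\cap V=0$ and $\dim I\le j$. Then $V\cap I^\perp$ embeds in $I^\perp/I$. If $\dim I=j$, the latter is $F$, and $s\ge\dim V-j$. Otherwise $I^\perp/I$ contains $F$ and is spanned by singular vectors. By maximality these all come from $V$, and so $s=\dim F$. In both cases the left side is at most $m$.
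\end{proof}

\begin{proposition}\label{prop:emb}
Let $M$ be an even $\Z_\ell$-lattice of rank $22-c$, and put $\lambda^0=\dim E^0_M$. Then $M$ embeds primitively in $L=L_{\ell,\sigma}$ if and only if
\[
\alpha(M)+\lambda(M)-\lambda^0+\max\bigl(|\lambda^0-2\sigma|,\ \delta(E_M^0)\bigr)\le c .
\]
\end{proposition}

\begin{proof}
Put $T=L_1(-\ell)$, and glue $L$ and $T$ along their discriminant groups to an even unimodular lattice $\widetilde L$. Its reduction has type $\eta$ by Lemma \ref{lem:trans}.

An isometry between $s$-dimensional subspaces of $E_M^0$ and $G_L$ defines a transversal overlattice $\widetilde M$ of $M\oplus T$, in which $M$ and $T$ are primitive. If $M$ is primitive in $L$, then the primitive closure of $M\oplus T$ in $\widetilde L$ is of this form. Conversely, suppose that such an $\widetilde M$ is primitive in $\widetilde L$. Then $T^\perp$ has discriminant form $G_L$, and its unimodular part has type $\eta$ by Lemma \ref{lem:trans}. So $T^\perp\cong L$, and it contains $M$ primitively.

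By Hensel's lemma (see \cite[\S15]{Kn}), $\widetilde M$ embeds primitively in the unimodular lattice $\widetilde L$ if and only if its reduction embeds in that of $\widetilde L$. This means $\lambda(\widetilde M)+\alpha(\widetilde M)\le c$. Now $\lambda(\widetilde M)=\lambda(M)+2\sigma-2s$. Also $\alpha(\widetilde M)=\alpha(M)$. For $M$ of type I this is Lemma \ref{lem:trans}. Otherwise an element of $E_M\setminus E_M^0$ can be made orthogonal to the glue by adding an element of $G_T$. So $\widetilde M$ is not of type I, and both numbers are $0$. Lemma \ref{lem:dist} completes the proof.
\end{proof}

If $\ell\nmid\disc(R)$, the criterion holds for $M=Q$ and $\sigma=0$, because $\alpha(Q)\le2\le c$. So Theorem \ref{thm:main} follows from Proposition \ref{prop:lg} once the sets $S_\ell(R)$ are computed.

For $\ell=2$, let $\chi(M)$ be the sign of the mean of $(-1)^{v^2/2}$ over $M/2M$. It is zero unless $M$ is of type I, and then it is the type of the unimodular part of $M$. Put $\gamma(M):=\sum_{g\in E_M}\exp(\pi i q(g))$. Put $\beta(M)=2$ if $\operatorname{Re}\gamma(M)>0$, and $\beta(M)=0$ otherwise. Passing to a transversal overlattice divides $\gamma$ by $|H|$, and so preserves $\beta$. We write $[\,\cdot\,]$ for the truth value, $1$ or $0$, of a statement.

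\begin{corollary}\label{cor:two}
Let $\ell=2$, and let $M$ be an even overlattice of $Q$ with $\lambda(M)=\lambda(Q)-2d$. It embeds primitively in $L_{2,0}$ if and only if
\begin{equation}\label{eq:tame}
d\ge n-11+[\chi(M)=-1].
\end{equation}
It embeds primitively in $L_{2,\sigma}$ with $\sigma\ge1$ if and only if $\rho(M)+\beta(M)+\chi(M)<c$ and
\begin{equation}\label{eq:wild}
n-11-d+[\chi(M)=1]\ \le\ \sigma\ \le\ \tau-d+[\chi(M)=-1].
\end{equation}
\end{corollary}

\begin{proof}
Words are the kernel of the Cartan matrix modulo $2$, so $\lambda(Q)=\lambda$. We have $\lambda-c=2n-22$ and $\lambda+c=2\tau+2$. If $\chi(M)\ne0$, then $\alpha(M)=1-\eta\chi(M)$. If $\chi(M)=0$, then $\alpha(M)=0$, $\lambda^0=\lambda(M)-1$, and $\Rad E_M^0$ has dimension $\rho(M)$ or $\rho(M)+1$. For $\eta=1$ we have $\delta(E_M^0)\le\lambda^0$. For $\eta=-1$ we have $\delta(E_M^0)=\dim\Rad E^0_M+\beta(M)$, because $\operatorname{Re}\gamma(M)$ is the Gauss sum of $E_M^0$. Substitute in Proposition \ref{prop:emb}, and use $\delta(E_M^0)\equiv\lambda^0$ and $\lambda(M)\equiv c\bmod2$.
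\end{proof}

\subsection{Odd primes}
\begin{proof}[Proof of Theorem \ref{thm:odd}]
The unimodular part of $Q\otimes\Z_\ell$ has rank $r-\lambda$ and determinant $d_0$. The form on $E_Q$ is a non-zero multiple of $\sum m_jx_j^2$, where the $m_j$ are the weights. Thus $\alpha(Q)=\alpha$ and $\delta(E_Q)=\rho+\beta$. By Lemma \ref{lem:trans} and Proposition \ref{prop:emb}, a transversal overlattice of index $\ell^d$ embeds primitively if and only if
\[
\alpha+\beta+\rho\le c,\qquad |\lambda-2d-2\sigma|\le c-\alpha .
\]
We show that the largest $d$ for an admissible one is $\kappa$. Regard a component of weight $m$ as $m$ equal coordinates. A coordinate $j\in\{0,\dots,\ell-1\}$ contributes $j(\ell-j)/\ell$ to the minimal norm of a class.

For $\ell=3$ we need a ternary code of length $\nu\le10$ with non-zero weights $6$ or $9$ and no non-zero radical element. The case $d=1$ is clear. By the Griesmer bound, the dimensions $1,2,3,4,5$ require lengths at least $6,8,9,10,11$. Applying this also to the subcode vanishing on a component of weight $h$ shows that the stated conditions are necessary. For $d=2$, use the doubled tetracode if $\nu=8$. If $\nu=9$, use the tripled $[3,2,2]$ code; the weights fit into three triples because $\sum(m_j-1)\le2$. The remaining cases are given by shortened ternary Golay codes.

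For $\ell=5$, an admissible non-zero isotropic vector has two coordinates $\pm1$ and two coordinates $\pm2$, or has five non-zero coordinates. So $d\le\nu-3$ if $d>0$, and for $\nu=4$ such a vector exists exactly when $h\le2$. For $5A_4$, use the affine functions on $\F_5$. For $\ell\ge7$, the forms for $2A_6$, $A_{13}+A_6$ and $2A_{10}$ are anisotropic. This leaves $3A_6$, where $(1,2,3)$ has minimal norm $4$.

A non-transversal admissible group contains a radical element of weight $6$ for $\ell=3$. So $R$ has $A_{17}$ or $2A_8$, and the other weights have sum at most $2$. There is no isotropic element of order $9$, so this element generates the group. Over $\Z_3$, the overlattice replaces the summand $\gen{306}$ of $A_{17}$ by $\gen{34}$, or the summand $\gen{72}^2\cong\gen{144}^2$ of $2A_8$ by $\gen{16}\oplus\gen{144}$. As $34\equiv16\equiv1\bmod3$, this lowers $\lambda$ and $\rho$ by $1$ and preserves $d_0$ and $d_1$.
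\end{proof}

\section{Binary codes on Dynkin graphs}\label{sec:codes}

From now on $\ell=2$. See \cite{CS, MS} for the standard codes and bounds used here.

\begin{proposition}\label{prop:table}
Let $k\ge2$. If $R$ has a code of dimension $k$, then row $k$ of Table \ref{tab} holds. The converse is true if $\lambda\ge2k+4$. If moreover $\nu=16$ and $k\le4$, the code can be chosen without a word of weight $16$.
\end{proposition}

\begin{proof}[Proof of necessity]
Codes of dimensions $1,\dots,8$ need at least
\begin{equation}\label{eq:len}
8,\ 12,\ 14,\ 15,\ 16,\ 18,\ 19,\ 20
\end{equation}
vertices, and dimension $9$ needs $21$. This follows from the Griesmer bound, shortening, and the non-existence of a $[17,6,8]$ code, whose residual would be a $[9,5,4]$ code. The subcode vanishing on a block has codimension at most $1$, which gives the bounds on $\nu-h$.

For $k=2$ and $\nu\le13$, the code consists of the even unions of three disjoint sets of size $4$, so $h\le4$. The symbols $(2^*)^j1^{7-2j}$ and $3\,(2^*)^3$ carry no non-zero code. Shortening at a block, or at an end of $3^*$, excludes the symbols in row $2$.

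For $k=5$, we have $h\le\nu-15$. Removing $2^*$ when $\nu=16$, or $2\cdot2$ or $3^*$ when $\nu=17$, would leave dimension $3$ on $13$ vertices. For $k=6$ and $\nu=18$, we have $h\le2$, and shortening at a block of size $2$ must leave $1^{16}$.
\end{proof}

\begin{proof}[Proof of sufficiency]
Put $u=\nu-\lambda$. This is the sum of $m-1$ over all symbols $m$ and $m^*$. Since $\nu\le n$, we have
\[
u\le\min(\nu-2k-4,\ 20-\nu).
\]
The symbol $1$ occurs at least $\nu-3u$ times.

We describe a code by labelling the $\nu$ vertices with vectors of $\F_2^k$; its words are the supports of the linear functionals. The label must be constant on each block. For $m^*$, the labels of the block and the two ends must have sum zero. A labelling remains valid under the \emph{splittings} $m\to m_1\cdot m_2$ and $m^*\to m_1^*\cdot m_2$, where $m_1+m_2=m$, and $m^*\to(m-1)\cdot1\cdot1$. By giving one vertex the label $0$, we may \emph{drop} a symbol $1$, or \emph{convert} $m^*$ to $m$. Either operation lowers $\nu$ by $1$.

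\smallskip
\emph{The case $k=2$.} If $\nu\ge15$, then $u\le5$. We drop down to $\nu=14$, where all excluded symbols have $u\ge6$. This is possible except for $(2^*)^5$, which has a code of dimension $4$ constructed below.

So let $\nu=12+s$ with $s\le2$ and $u\le4+s$. Regard the three non-zero labels as bins of sizes $(4,4,4)$ or $(2,6,6)$. Let each starred symbol occupy one place in each bin. It remains to pack an item of size $m$ for each symbol $m$, and one of size $m-2$ for each $m^*$.

If $h\ge5$, then $\nu=14$, and we use $(2,6,6)$. Put the largest item in one large bin, and the other items of size at least $2$ in the other. They fit, because $6\cdot2^*1^5$ and $5\,(2^*)^21^3$ are excluded.

Let $h\le4$, and use $(4,4,4)$. If $5^*$ occurs, convert the other starred symbols, of which there are at most $s$, and drop down to $12$. The items of size at least $2$ then fit in separate bins.

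Otherwise let $j$ be the number of starred symbols, and convert the $\min(j,s)$ smallest ones. If $j\le s$, drop down to $12$. The items fit, since the extreme cases
\[
2^6,\quad 3\cdot2^4,\quad 3^22^2,\quad 3^3,\quad 4\cdot2^3,\quad 4\cdot3\cdot2,\quad 4^2
\]
all fit. If $j>s$, each bin has $4-j+s$ places left. Packing fails only if some item is larger than this, or if $j-s=1$ and four items have size at least $2$. Given $u\le4+s$, this happens only for the following symbols.
\[
\begin{array}{c|l|l}
s&\text{excluded in Table \ref{tab}}&\text{remaining}\\ \hline
0&4\cdot2^*1^5,\ \ 3(2^*)^21^3,\ \ 2(2^*)^31&\\
1&4(2^*)^21^3,\ \ 3(2^*)^31,\ \ 3^*(2^*)^3&2^3(2^*)^21,\ \ (2^*)^41\\
2&4(2^*)^31,\ \ 3\cdot2(2^*)^3&2^2(2^*)^31,\ \ 2\cdot4^*(2^*)^21,\ \ 2^23^*(2^*)^2
\end{array}
\]
For the first four remaining symbols, drop the $1$, and convert one $2^*$ if $s=2$. For the last, give the block of $3^*$ the label $0$, which leaves $2^3(2^*)^2$. The results all fit.

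\smallskip
\emph{The case $k=3$.} We use three multisets of labels in the Fano plane. Each gives a code whose non-zero weights lie in $\{8,12\}$.
\begin{itemize}
\item $\Pi_{14}$ has every point twice. It carries $2^7$, $2^4(2^*)^2$, $2(2^*)^4$ and $2(3^*)^3$. For the last three, use one line twice, the four lines missing a point, and the sides of a triangle.
\item $\Pi_{15}$ has the points of a line once and the other points three times. It carries $3^42^*$, $(4^*)^3$ and $3(2^*)^31^3$. Use that line, the three lines through a triple point, and a triangle of triple points.
\item $\Pi_{16}$ has two points $P,P'$ four times, omits $P+P'$, and has the other points twice. It carries $(5^*)^21^4$.
\end{itemize}
Let $\nu\le15$ and $h\le2$. If at most four symbols differ from $1$, then we reach a splitting of $2(3^*)^3$ or $2(2^*)^4$, after one drop or conversion when $\nu=15$. Otherwise the symbol is $2^{5-j}(2^*)^j1^{5-j}$. Convert for $j=3,5$ and drop for the other $j$, and use $\Pi_{14}$.

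Let $\nu=15$ and $h=3$. If at most three symbols differ from $1$, split $(4^*)^3$. Otherwise these symbols are $3\cdot2^{3-j}(2^*)^j$. Use the three symbols carried by $\Pi_{15}$ for $j\le1$, $j=2$ and $j=3$ respectively.

If $\nu\ge16$, drop down to $15$ unless $h=4$. In that case at most two symbols differ from $1$; drop down to $16$ and use $\Pi_{16}$.

\smallskip
\emph{The case $k=4$.} For $\nu=15$, five disjoint lines in the projective space of $\F_2^4$ give $(2^*)^5$. For $\nu\ge16$ and $h\le2$, drop down to $16$ and split $(3^*)^4$. This symbol has the following labelling in $\F_4^2$, where $\omega$ generates $\F_4^\times$. For $a\in\F_4$, the ends get $(1,a)$ and $\omega(1,a)$, and the block gets $\omega^2(1,a)$. The weights are $8$ and $12$.

For $h=3$, drop down to $17$. It suffices to treat $3\cdot2\cdot1^{12}$, $3\cdot2^*1^{11}$ and $4^*1^{12}$. Use $\Pi_{14}$ outside the block of size $3$. Add the word consisting of this block, one vertex over each point of a line, and both vertices over one further point. It meets each old word in $0$, $2$ or $4$ vertices, so we get a code. Place $2$ over a point off the line, or $2^*$ on the three unused vertices over the line, or the ends of $4^*$ over one point of the line.

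\smallskip
\emph{The cases $k\ge5$.} Shortening the Golay code at $4$, $5$, $6$ and $8$ points of an octad gives dimensions $8,7,6,5$ for $1^{20}$, $2^*1^{16}$, $2\cdot1^{16}$, $1^{16}$. The hexacode gives dimension $6$ for $(2^*)^6$. Shortening it at one vertex gives dimension $5$ for $2(2^*)^5$. Splitting and dropping cover everything except $k=5$, $\nu=18$, $u=2$. There we impose one more linear condition on a code with $k=6$ and $u=1$.
\end{proof}

\begin{lemma}\label{lem:exch}
Let $C$ be a code. Let $e$ be a word of weight divisible by $4$ that meets all words of $C$ evenly, and put $C'=C+\gen e$.

{\rm(1)} If $|e|$ is $8$ or $16$, then $e$ lies in a code of dimension at least $\dim C$.

{\rm(2)} Suppose that $e\notin C$, and that $w\in C$ is not a disjoint union of an even number of words of weight $4$ in $C'$. Then $C'$ contains a code of dimension $\dim C$ that does not contain $w$.
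\end{lemma}

\begin{proof}
All weights in $C'$ are divisible by $4$. The sum of two words of weight $4$ in $C'$ lies in $C$, so these words are pairwise disjoint. Take the kernel of a functional on $C'$ that is $1$ on each of them. The hypotheses allow us to prescribe the value $0$ on $e$ in (1), and the value $1$ on $w$ in (2).
\end{proof}

\section{The prime $2$}\label{sec:two}

\subsection{The invariants of an overlattice}
Sending a word $x$ to half the sum of its vertices identifies the space of words with $E_Q$. The class of $x$ has minimal norm $|x|/2$, and the bilinear form is $|x\cap y|/2$. Hence $\gamma(Q)=\gamma(R)$. By Lemma \ref{lem:prime}, an isotropic $2$-group $H\subset G_Q$ is admissible if and only if $C=H\cap E_Q$ is a code. We call $C$ the code of the overlattice, and write $Q^C$ for the overlattice with $H=C$.

\begin{lemma}\label{lem:chi}
We have $\chi(Q^C)=\chi(C)$. A word $x$ is characteristic if and only if $\chi(R_x)\ne0$.
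\end{lemma}

\begin{proof}
A connected graph gives a lattice of type I if and only if it has no word of odd weight. The unimodular part then has type $1$ or $-1$ according as its determinant is $\pm1$ or $\pm3$ modulo $8$. This part is $A_{j-1}$ for $A_j$ and $D_j$ with $j$ odd, and $A_{j-2}$ for $D_j$ with $j$ even. This gives $\chi(Q)=\chi(R)$.

The mean of $(-1)^{v^2/2}$ over the coset $x/2+Q$ is $(-1)^{|x|/4}$ times the mean of $(-1)^{f}$ over $Q/2Q$, where $f(v)=v^2/2+(x/2,v)$. The latter mean is $\pm2^{n-r}$ if $f$ vanishes on the radical, that is, if $x$ is characteristic. It is $0$ otherwise.

Let $N$ be the set of neighbours of $x$. The vertices of $x$ are pairwise non-adjacent, and each vertex of $N$ has exactly two neighbours in $x$. So, in the basis of vertices,
\[
f(v)=\sum_{j\in R_x}v_j+\sum_{\text{edges }jj'}v_jv_{j'} .
\]
Averaging over the coordinates in $x$ forces those in $N$ to vanish, because $R$ has no cycle. Thus the mean of $(-1)^f$ has the sign $\chi(R_x)$. Now sum over $x\in C$.
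\end{proof}

\begin{lemma}\label{lem:inv}
Suppose that $R$ is not sporadic. An admissible overlattice $M$ with code $C$ has $\rho(M)=\rho(C)$, $\beta(M)=\beta(C)$ and $\chi(M)=\chi(C)$. Write $\lambda(M)=\lambda-2d$. If $C$ has no non-zero radical word, then $M=Q^C$ and $d=\dim C$. Otherwise $d=\dim C-1$ for $M=Q^C$, and the largest possible $d$ is $d(C)$.
\end{lemma}

\begin{proof}
If $C$ has no non-zero radical word, then $M$ is transversal, and the assertions follow from Lemmas \ref{lem:trans} and \ref{lem:chi}.

Let $z\in C$ be non-zero and radical, and put $P=Q^{\gen z}$. Choose $y\in G_Q$, supported on the components meeting $z$, with $2y=z$. Its part in $A_{4j-1}$ has norm $3j/4$, and its part in $D_j$ has norm $j/4$. So $q(y)=3+t/2$ and $y\perp z$. Therefore
\[
E_P=\bigl(E_Q\cup(y+E_Q)\bigr)/\gen z,\qquad\lambda(P)=\lambda .
\]
Call the classes from $E_Q$ \emph{old} and the others \emph{new}. Let $\xi\subset z$ be a block of size $2$. It is orthogonal to all old classes and to no new one. So $\Rad E_P=(\Rad E_Q\cap y^\perp)/\gen z$, which has dimension $\rho-2$.

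Since $q(\xi)=1$, the old classes contribute $0$ to $\gamma(P)$. Adding a block inside $z$ to $y$ only changes the sign of one part of $y$. So the new classes contribute a positive multiple of $-i^t\gamma(R')$.

As $C$ has no other non-zero radical word, $M$ is transversal over $P$. This gives $\rho(M)$ and $\beta(M)$. Either $M=Q^C$, or $M$ is obtained from $Q^C$ by adjoining one new isotropic class. Such a class can be taken to be $y+e$ with $e$ a word of $R'$, after changing signs in $y$. It is isotropic and orthogonal to $C$ exactly when \eqref{eq:lift} holds. Adjoining it does not change the code, and raises $d$ by $1$.

It also preserves $\chi$. If $Q^C$ is of type I, this is Lemma \ref{lem:trans}. Otherwise take $g\in E_{Q^C}$ of non-integral norm. One of $g$ and $g+\xi$ is orthogonal to $y+e$, so $M$ is not of type I.
\end{proof}

\subsection{The case $\sigma=0$}
\begin{proof}[Proof of Theorem \ref{thm:two}\,{\rm(1)}]
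The criterion follows from Lemma \ref{lem:inv} and \eqref{eq:tame}. If $n\ge16$, then \eqref{eq:len} and row $5$ of Table \ref{tab} force $R=16A_1$. There the Reed--Muller code has $d(C)=5$ and $\chi(C)=1$.

For any $R$, sporadic or not, the code of an admissible $M$ that is primitive in $L_{2,0}$ has no word of weight $12$. Indeed, the primitive closure of its twelve vertices would be an overlattice of $Q(12A_1)$ with $d=1$ and $\chi=-1$, contradicting \eqref{eq:tame}. So for $n\le15$ all non-zero weights are $8$. A code of constant weight is a replicated simplex code \cite{Bo}.
\end{proof}

\subsection{The case $\sigma\ge1$}
\begin{lemma}\label{lem:suff}
Let $R$ be non-sporadic, and let $C$ be a stable code, with $b(C)=0$ in case $\chi(R)=0$. Then $S_2(R)$ contains every $\sigma\ge1$ with
\[
n-11-\dim C+b(C)\le\sigma\le\tau .
\]
\end{lemma}

\begin{proof}
Let $D$ be the subcode of radical and characteristic words. All codes between $D$ and $C$ have the same $\rho$, $\beta$ and $\chi$. Their intervals \eqref{eq:wild} are non-empty by stability, and move down by $1$ with each added dimension. The interval of $Q^D$ reaches $\tau$, since it has $d=0$, or $d=1$ and $\chi=-1$.

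This proves the lemma, except for the lowest value of $\sigma$ when $C$ contains a non-zero radical word and $b(C)=[\chi(C)=1]$. In that case put $M=Q^C$. We need a new isotropic class in $E_M$. We have $\lambda(M)=2\sigma+c+2-2b(C)$. By stability, $\lambda(M)-\rho(M)$ is at least $4$, and at least $5$ if $\chi(C)=0$. So $E_M^0$ contains a hyperbolic plane, and is spanned by isotropic classes.

If all of these were old, then $E_M^0$ would be the hyperplane of old classes. Then $\chi(C)=0$, and every word orthogonal to $C$ would have even weight. So $C$ would contain a characteristic word. As $\chi(C)=0$, it would contain a positive one. This contradicts $b(C)=[\chi(C)=1]$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:two}\,{\rm(2)}]
Let $M$ be admissible and primitive in $L_{2,\sigma}$. Its code $C$ is stable by Corollary \ref{cor:two} and Lemma \ref{lem:inv}. We claim that
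\begin{equation}\label{eq:dim}
\dim C\ge n-11-\sigma+b(C).
\end{equation}
This follows from \eqref{eq:wild} unless $b(C)=1$ and $\chi(C)=0$. In that case $C$ contains two characteristic words, and hence a non-zero radical word. The old classes of $E_{Q^C}$ have integral norm, and so the new ones do not. Thus $d=\dim C-1$, and \eqref{eq:dim} follows again.

If $\chi(R)=0$ and $b(C)=1$, then $\chi(C)\ge0$. Replace $C$ by a hyperplane containing its radical words and no characteristic word. This preserves stability and \eqref{eq:dim}.

Now the radical and characteristic words of $C$ form a key $D$ with $b(D)=b(C)$ and $k\le\dim C$. This gives (b), and row $k$ of Table \ref{tab}. If $w\in C$ has weight $12$, then restriction of $C$ to $R_w$ has kernel $\gen w$. This gives the rest of (c). Finally, $\sigma>\tau$ in \eqref{eq:wild} forces $\sigma=\tau+1$, $d=0$ and $\chi(M)=-1$. Then all words of $C$ are radical, and (a) follows.
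\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:two}\,{\rm(2)}]
If $\sigma=\tau+1$, use $Q^D$. Let $\sigma\le\tau$. Enlarging a code does not increase $\rho+\beta$. So any code $C\supset D$ with $b(C)=b(D)$ is stable, and by Lemma \ref{lem:suff} it suffices to find such a code of dimension at least $k$. For $k\le1$, use $D$ or the word in (b). Let $k\ge2$, and note that
\begin{equation}\label{eq:lam}
\lambda=2k+2\sigma+c-2b(D).
\end{equation}

\smallskip
\emph{Case 1: $\chi(R)\ne0$.} Then $\lambda-\rho=2s$, where $s$ is the number of components $D_{4j}$. Stability and parity give $\rho(D)\le c-2b(D)$. Hence $\lambda-\rho(D)\ge2k+2$, and $s\ge2$. If there were a radical word of weight $8$, then $R=4A_3+2D_4$, which has no key. So $D=0$, and all codes have the same $b$.

Proposition \ref{prop:table} applies unless $b(D)=\sigma=1$ and $c\le3$. In that case $\rho=c-2$, $s=k+1$ and $n=k+11$. Table \ref{tab} gives $\nu\ge n-1$, and $\nu\equiv s\equiv n\bmod2$. So $\nu=n$, and $R$ consists of components $A_{4j-1}$ and $D_{4j}$ with $\sum j=(r+\rho)/4=5$. Then $\chi(R)=-1$, contradicting $b(D)=1$.

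\smallskip
In the remaining cases $\chi(R)=0$ and $b(D)=0$. By \eqref{eq:lam} and Proposition \ref{prop:table}, there is a code $C$ of dimension $k$. We choose it without a word of weight $16$ if $\nu=16$ and $k\le4$.

\smallskip
\emph{Case 2: the zero code is a key.} We may take $D=0$. Suppose that $C$ contains a positive word $w$, and write $\beta=\beta(Q)$. Then $\lambda-\rho$ is even, so
\[
c\ge\rho+\beta+2,\qquad\lambda-2k\ge\rho+\beta+4 .
\]
There is no radical word of weight $8$, since one would give $r\ge12+(\lambda-\rho)\ge20$ and $c\ge4$.

Each radical component of $R_w$ is a component of $R$ or comes from a $D_{4j+2}$, which contains a neighbour of $w$. Therefore
\[
\rank(R_w)+\rho(R_w)\le r+\rho-|w|\le20-|w| .
\]
As $\chi(R_w)\ne0$, every word $x$ of $R_w$ has even weight, and inspection of the components gives $2|x|\le\rank(R_w)+\rho(R_w)$. Equality forces all components to be $A_{4j-1}$ or $D_{4j}$, and $\chi(R_w)=(-1)^{|x|/2}$. Since $w$ is positive, it follows that $|x|\le4$ if $|w|=8$, and $x=0$ if $|w|=16$.

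If $|w|=16$, then $\nu=16$, and so $k=5$ and $n\ge17$. This forces $R=16A_1+2A_2$, for which the zero code is not a key. So $|w|\ne16$.

Let $V=C^\perp/C$, formed in the space of words. It is a quadratic space over $\F_2$ with Gauss sum $\gamma(R)/|C|$, and $\dim V/\Rad V\ge\beta+4$. So it is spanned by singular vectors outside the radical. Apply Lemma \ref{lem:exch}\,(2) to a representative $e$ of such a vector. The space $C+\gen e$ has no non-zero radical word, so $w$ is its only characteristic word. We obtain the required code, unless $|w|=8$ and every such vector is represented by a subset of $w$.

In that event $V$ embeds in the space $W$ of even subsets of $w$ modulo $w$, which has dimension $6$ and type $1$. Take $x\in C\setminus\gen w$. Since $|x\setminus w|\le4$, and $x$ and $x+w$ have weight at least $8$, we have $|x\cap w|=4$. So $V$ is orthogonal to a non-zero singular vector of $W$. It follows that the form vanishes on $\Rad V$, and that $V/\Rad V$ has dimension $4$ and type $1$. Then $\beta=2$, contradicting $\dim V/\Rad V\ge\beta+4$.

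\smallskip
\emph{Case 3: the zero code is not a key, and no radical word has weight $8$.} Then $D=\gen w$ with $w$ characteristic, and any code of dimension at least $k$ containing $w$ will do. Lemma \ref{lem:exch}\,(1) settles $|w|=8,16$. If $|w|=20$, then $R=20A_1$, and the zero code is a key.

Let $|w|=12$, and let $w$ have $s$ neighbours. The components of $R$ cut $w$ into $12-s$ parts, and $s+\rank(R_w)\le8$. A radical component of $R_w$ that comes from a $D_{4j+2}$ has a word which extends to $R$ by adding one end.

Let $k=2$. By (c), some component of $R_w$ has a word $e$ of weight $2$ or $4$. So $s\le5$. A partition of an integer $m$ into more than $m/2$ parts has subsums of every size up to $m$. Apply this to $w$, or to $w$ without the two ends if $e$ requires an end. We can thus extend $e$ by vertices of $w$ to a word $x$ of weight $8$. Then $\gen{w,x}$ is a code.

Let $k=3$, so that $\lambda(R_w)\ge2$. If $R_w=D_8$, then $R=D_8+12A_1$, and the zero code is a key. Suppose that $R_w$ has a component $D_4$. Then either $\nu=15$, $h\le3$ and $s\le4$, or $s\le1$. In both cases the parts of $w$ fit into four triples. Use $\Pi_{15}$, with $D_4$ on the line and $w$ on the triple points.

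Otherwise $R_w$ has two components with symbol $2$, and $s\le2$. Use $\Pi_{16}$, with these two blocks at double points $v$ and $v'=v+P+P'$, and with $w$ on the other points. If the block at $v$ belongs to a $D_6$, put its ends at $P$ and $P+v$, and likewise for $v'$. The other parts of size at least $2$ fit at $P'$.

Let $k\ge4$. Then $R_w$ is $D_4+A_3$ or $2D_4$, and $R$ is one of
\[
2D_4+12A_1,\quad D_4+A_3+12A_1,\quad D_6+D_4+10A_1,\quad D_4+2A_3+10A_1 .
\]
The zero code is a key for the first three. For the last, Table \ref{tab} gives $k=4$, so $\sigma=2$. This type is a subgraph of $D_6+D_4+A_3+8A_1$, which occurs with $p=\sigma=2$ in \cite[Table RDP]{Sh04}. Apply \eqref{eq:sub}.

\smallskip
\emph{Case 4: the zero code is not a key, and some radical word has weight $8$.} If the characteristic words have odd weight, then $D$ is spanned by a radical word, and Lemma \ref{lem:exch}\,(1) applies. Otherwise $\rho\equiv c\bmod2$. Since $\gamma(R)=0$, we have $\rho\ge c$. Stability of $D$ gives $\rho\le c+2$.

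Let $\rho=c$. The radical components have total rank at least $16-\rho$. The others have total rank at least $\lambda-\rho\ge6$. So equality holds in both, $\sigma=1$, and $R$ is $A_{11}+A_3+6A_1$, $A_7+2A_3+6A_1$ or $4A_3+6A_1$. These are subgraphs of $A_{11}+A_5+5A_1$, which occurs with $p=2$ and $\sigma=1$ in \cite[Table RDP]{Sh04}.

Let $\rho=c+2$. Then $\dim D=2$, so we may assume $k\ge3$. Now $\lambda-\rho\ge6$, and $24-\rho=r\ge3\rho+6$. So $\rho=4$, and $R$ is one of
\[
4A_3+A_2+6A_1,\quad D_5+3A_3+6A_1,\quad 4A_3+8A_1,\quad 4A_3+D_4+4A_1 .
\]
For the first two, $D$ contains a word $w$ of weight $12$ with $\lambda(R_w)=1$, contradicting (c). For the last two, $D$ is spanned by the radical word of weight $8$ and a word made of all the $A_1$ and the blocks of two $A_3$. We have $k=3$, by (c) and by $n=15$ respectively. For $4A_3+8A_1$, use $\Pi_{16}$ with the $A_3$ at the double points. For $4A_3+D_4+4A_1$, convert $2^*$ and use $\Pi_{14}$ with the $A_3$ off a line. With a suitable ordering of the $A_3$, these codes contain $D$.
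\end{proof}

\section{The sporadic types}\label{sec:spor}

We prove Theorem \ref{thm:spor}, using Corollary \ref{cor:two} and \eqref{eq:sub} throughout. If $Q\subset L_{2,\sigma}$, then the unimodular part of $Q$, of rank $20-2\tau$, embeds modulo $2$ in $L_0/2L_0$. For $\sigma\ge1$ this gives $\sigma\le\tau+1$. In case of equality the radical of $Q/2Q$ maps to zero, so $\chi(R)=-1$. This is the upper bound in (2).

We write classes in the standard coordinates. The class $j$ of $A_{m-1}$ has norm $j(m-j)/m$, and the class $1$ of $D_5$ has norm $5/4$.

\subsection{The types $A_{15}+R'$ and $2A_7+R'$ with $\rho(R')=0$}
Let $z$ be the radical word of weight $8$, and put $P=Q^{\gen z}$. Let $y$ be the class $4$ of $A_{15}$, or the class $(2,2)$ of $2A_7$. It has norm $3$ and lies in $\Rad E_P$. As in Lemma \ref{lem:inv}, $E_P=(E_Q\cup(y+E_Q))/\gen z$. Hence
\[
\lambda(P)=\lambda,\qquad\rho(P)=\rho,\qquad\gamma(P)=0,\qquad\chi(P)=\chi(R).
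\]
If $R'$ has a word $e$ of weight $2$, then adjoining $y+e$ to $P$ gives an admissible lattice $P_e$ with $d=1$.

Let $\rank(R')\le5$. Then $\rho+\chi(R)<c$, because $\chi(R)\ne0$ implies $\rho\equiv c\bmod 2$. So $P$ gives all the asserted positive $\sigma$, except $\sigma=1$ for $R'=5A_1$, which is given by $P_e$.

For $\sigma=0$ and $R=A_{15}+R'$, use $Q$ if $R'$ is $A_5$, $A_4+A_1$ or $2A_2+A_1$. Use $P_e$ if $R'$ is $D_4+A_1$ or $A_2+3A_1$. These lattices have $\lambda=2$ and $\chi=0$. Their subgraphs cover all cases with $\rank(R')\le5$ and $R'\ne5A_1$. The type $2A_7+5A_1$ is a subgraph of $2A_7+A_3+3A_1$, which is treated below. For $A_{15}+5A_1$, every code has dimension at most $1$ by Table \ref{tab}. So $M/Q$ is cyclic and $d\le1$, and \eqref{eq:tame} fails.

It remains to treat $2A_7+R'$ with $\rank(R')=6$, that is, with $R'\in\mathcal P\cup\mathcal N$. The non-zero classes of $\Rad E_P$ contain a root or are not isotropic. So every admissible $M$ is transversal over $Q$ or $P$, and $\rho(M)=2=c$. Hence $\sigma\ge1$ requires $\chi(M)=-1$. Also $\sigma=0$ requires $E_M=\Rad E_M$, and therefore $\chi(M)=1$.

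Let $w$ be the characteristic word of $R'$. If $w=0$, then $\chi(M)=\chi(R')$. Otherwise an $M$ of type I contains, up to symmetry, one of the following classes $v$:
\[
(2,2)+w\ \ (|w|=2,6),\qquad(4,0)+w\ \ (|w|=4),\qquad z+w\ \ (|w|=4).
\]
The last class can be ignored. It has weight $12$, so it is excluded for $\sigma=0$. For $R'=A_5+A_1$ it forces $z\notin M/Q$, so $\beta(M)=2$, which excludes $\sigma\ge1$. For the only other type with $|w|=4$, namely $A_2+4A_1$, all positive $\sigma$ are obtained below.

For the first two classes, compute the mean as in Lemma \ref{lem:chi}. Only the characteristic cosets contribute. For $(2,2)+w$, the two copies of $A_7$ give equal real factors. We find $\chi(M)=\chi(R'_w)$ for $|w|=2,4$, and $\chi(M)=-\chi(R'_w)$ for $|w|=6$. Thus the value is $1$ on $\mathcal P$ and $-1$ on $\mathcal N$. This proves the exclusions.

For existence, take $P$ if $w=0$, except that we take $P_e$ for $D_4+A_2$. If $w\ne0$, adjoin $v$ to $P$. This gives every asserted $\sigma$, except $\sigma=1$ for $6A_1$. For that value, adjoin also $(2,-2)+e$ with $|e|=2$.

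\subsection{The other sporadic types}
These are
\begin{align*}
&2A_7+A_3+R'\ \ (\rank R'\le3),&&2A_7+D_5+R'\ \ (\rank R'\le1),\\
&A_{15}+A_3+R'\ \ (\rank R'\le2),&&A_7+4A_3+R'\ \ (\rank R'\le1),\\
&6A_3+R'\ \ (\rank R'\le2),&&A_{15}+D_5,\quad D_5+5A_3,\quad A_{11}+3A_3 .
\end{align*}

Let $\sigma\ge1$. If $R$ is the sum of $2A_7$ or $A_{15}$ with $A_3$, $A_3+A_1$ or $D_5$, then $Q$ itself gives all the asserted values. Apart from $D_5+5A_3$ and $A_{11}+3A_3$, each other type is a subgraph of one of the following entries for $p=2$ in \cite[Table RDP]{Sh04}, with the required range of $\sigma$:
\[
\begin{array}{l|l}
\sigma\le4&7A_3\\
\sigma\le3&A_7+4A_3+A_2,\quad2A_7+A_3+4A_1\\
\sigma\le2&2A_7+2A_3+A_1,\quad D_5+2A_7+2A_1,\quad A_{15}+A_3+3A_1\\
\sigma=1&A_{15}+A_3+A_2+A_1
\end{array}
\]
The type $D_5+5A_3$ contains $A_4+5A_3$. The latter has no key, since $c=3$, $\rho(D)\ge3$ and $\chi(D)\ge0$.

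For $A_{11}+3A_3$, a non-zero code is spanned by one radical word, which contains a block of size $2$. The computation of $\lambda$, $\rho$ and $\chi$ in Lemma \ref{lem:inv} applies also when this word has weight $12$. It gives $\rho(M)\ge2=c$ and $\chi(M)=\chi(C)\ge0$. So no positive $\sigma$ occurs. This proves (2).

Let $\sigma=0$. The following classes generate isotropic groups whose elements of order $2$ have weight $8$. The resulting lattices satisfy \eqref{eq:tame}.
\[
\begin{array}{l|l|l|c}
R&\text{generators}&G_M&\chi(M)\\ \hline
A_{15}+A_3+A_2&\text{none}&\Z/16\times\Z/4&1\\
A_{11}+3A_3&(3,1,2,0)&(\Z/4)^2&1\\
2A_7+D_5+A_1&(1,3,1,0)&\Z/4\times\Z/2&0\\
2A_7+A_3+A_1+A_2&(1,3,1,1,0)&\Z/4\times\Z/2&0\\
2A_7+A_3+3A_1&(1,3,1,0,0,1),\ (4,0,2,1,1,0)&\Z/4\times\Z/2&0\\
6A_3+A_1&(1,1,1,1,2,0,0),\ (2,0,1,3,1,1,0)&(\Z/4)^2\times\Z/2&0
\end{array}
\]
Their subgraphs cover all the remaining types for which (1) asserts $0\in S_2(R)$.

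The types $2A_7+2A_3$, $A_{15}+D_5$, $A_{15}+A_3+2A_1$ and $6A_3+2A_1$ have rank $20$ and square discriminant. So the complement of $Q$ in any $L_{2,\sigma}\otimes\Q_2$ containing it is a hyperbolic plane, and $Q$ determines this space. These types embed for $\sigma=1$. They cannot also embed for $\sigma=0$, since $L_{2,0}\otimes\Q_2$ is split and $L_{2,1}\otimes\Q_2$ is not.

The types $6A_3+A_2$ and $D_5+5A_3$ contain $4A_3+A_2+4A_1$. This has $n=13$ and $\nu=12$, and its codes of dimension $2$ have $\chi(C)=-1$. Finally, $A_7+4A_3+A_1$ contains $A_6+4A_3+A_1$. This has $n=12$, and its only non-zero code has $d(C)=0$. Both subgraphs are excluded by Theorem \ref{thm:two}\,(1). This proves Theorem \ref{thm:spor}, and with it Theorem \ref{thm:main}.\qed

\end{document}
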